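\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}

\begin{document}

\begin{center}{\Large\bf
A COMPLETE SET OF INEQUALITIES FOR PURITY PARAMETERS\\[1mm]
OF TWO-QUDIT AND SINGLE QUDIT STATES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We find the optimal inequality between the purity of a density matrix of bounded rank and the purities of its two partial traces. As a result, we determine in every dimension $d$ which triples of purities occur for a mixed state of two $d$-level systems and for a pure state of three $d$-level systems. The extremal states are described by Young diagrams, and hook diagrams suffice exactly when $d\neq4,5$. We also disprove, by an $X$-state, the relation between entanglement and the Minkowski type purity inequality proposed by Man'ko and Markovich, and replace it by a sharp bound for two qubits.
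\end{abstract}

\section{Introduction}

A state of a composite system determines the states of its parts, and the degrees of mixedness of these states constrain one another. The simplest measures of mixedness are the purity $\mu_{12}$ of a bipartite state and the purities $\mu_1,\mu_2$ of its reductions. The same three numbers are defined for a single qudit with $N=nm$ levels, once the levels are labelled by pairs of integers \cite{CMM,MM}. Every inequality between them therefore applies to both kinds of systems.

In \cite{MM} the inequality $\mu_1+\mu_2-1\le\mu_{12}$ was compared with a bound $\mu_1+\mu_2-1\le\widetilde\mu$ derived from the Minkowski type trace inequality \cite{CL}. Three families of examples led to the suggestion that $\widetilde\mu>\mu_{12}$ for all entangled states.

Stronger relations between the purities are known. In \cite{Aud} it was proved that
\begin{equation}\label{aud}
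\sqrt{\mu_1}+\sqrt{\mu_2}\le1+\sqrt{\mu_{12}} .
\end{equation}
Recently it was shown in \cite{MH} that \eqref{aud} and its permutations describe the closure of the set of all triples when the dimensions are unrestricted. For fixed dimensions, the smallest $\mu_{12}$ compatible with $\mu_1,\mu_2$ was found in \cite{M20}. The largest one was found for two qubits in \cite{M24}, where higher dimensions were left as an open problem; for two qutrits the problem is posed again in \cite{GV}. The compatible spectra form a polytope \cite{Kl}, which was used in \cite{LU} to describe the purities of three-qutrit pure states. However, its facets have been listed only in small dimensions (see \cite{Mo}).

The aim of this paper is to find the missing bound in every dimension, and with it the whole set of purity triples of two qudits. The results are stated in Section 2 and proved in Sections 3--5. In Section 6 we give closed formulas and settle the question raised in \cite{MM}.

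\section{The purity and the optimal inequality}

Let $\rho$ be a density matrix of size $N=nm$, $n,m\ge2$, written as an $n\times n$ matrix of $m\times m$ blocks. The matrix $\rho_1=\Tr_2\rho$ consists of the traces of the blocks, and $\rho_2=\Tr_1\rho$ is the sum of the diagonal blocks. The purities are
\[
\mu_{12}=\Tr\rho^2,\qquad \mu_1=\Tr\rho_1^2,\qquad \mu_2=\Tr\rho_2^2 .
\]

Fix an integer $d\ge2$. A \emph{tableau} will mean a probability distribution $p_{ij}$ on a Young diagram with $d+1$ cells, together with two marked cells lying in different rows and different columns. Rows and columns are numbered from $0$. Let $A$ be the sum of the squared row sums and $C$ the sum of the squared column sums. Let $Q$ be the sum of the squared entries, where the two marked entries are first added together.

Each tableau defines a state. Give the cells labels $\ell(i,j)\in\{0,\dots,d-1\}$ so that only the marked cells share a label, and put
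\begin{equation}\label{state}
|\Omega\rangle=\sum_{i,j}\sqrt{p_{ij}}\;|i\rangle|\ell(i,j)\rangle|j\rangle\in(\mathbb C^d)^{\otimes3}.
\end{equation}
Any two terms differ in at least two positions. Hence the three reduced matrices are diagonal, and their purities are $A,Q,C$.

A \emph{hook tableau} has first row $(z,x,\dots,x,u)$, first column $(z,y,\dots,y,v)$ and no other cells. Here $x$ occurs $k$ times, $y$ occurs $l$ times, and $u,v$ are marked. Thus $k+l=d-2$, $z+kx+ly+u+v=1$, and
\begin{equation}\label{hook}
\begin{gathered}
A=(z+kx+u)^2+ly^2+v^2,\qquad C=(z+ly+v)^2+kx^2+u^2,\\
Q=z^2+kx^2+ly^2+(u+v)^2 .
\end{gathered}
\end{equation}
For $\xi,\zeta\in[0,1]$ we define
\begin{equation}\label{Phi}
\Phi_d(\xi,\zeta)=\min\{Q:\ A\ge\xi,\ C\ge\zeta\},
\end{equation}
where the minimum is over the hook tableaux. There are two exceptional dimensions. For $d=4$ we also admit the tableaux with row lengths $(3,2)$ and $(2,2,1)$. For $d=5$ we also admit those with row lengths $(4,2)$, $(3,2,1)$ and $(2,2,1,1)$.

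\begin{theorem}\label{t1}
If $\rho$ has rank at most $d$, then
\begin{equation}\label{rank}
\Phi_d(\mu_1,\mu_2)\le\mu_{12}.
\end{equation}
For $\rho$ of any rank,
\begin{equation}\label{main}
\Phi_m(\mu_1,\mu_{12})\le\mu_2,\qquad \Phi_n(\mu_2,\mu_{12})\le\mu_1 .
\end{equation}
\end{theorem}

Since $\Phi_d$ is nondecreasing, \eqref{main} bounds $\mu_{12}$ from above. For the lower bound we use the following result of \cite{M20}. If $n=m=d$ and $\mu_1,\mu_2\in[1/d,1]$ are given, then the minimum of $\mu_{12}$ is attained and equals
\[
L_d(\mu_1,\mu_2)=\frac{\mu_1+\mu_2}{d}-\frac1{d^2}+\Big(1-\frac1d\Big)^2(r_1+r_2-1)_+^2,
\qquad r_i=\sqrt{\frac{d\mu_i-1}{d-1}},
\]
where $(\cdot)_+$ is the positive part. The next theorem says that there are no further constraints.

\begin{theorem}\label{t2}
(a) Three numbers in $[1/d,1]$ are the one-party purities of a pure state in $(\mathbb C^d)^{\otimes3}$ if and only if each of them is at least $\Phi_d$ of the other two.

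(b) Let $n=m=d$. Numbers $\mu_1,\mu_2\in[1/d,1]$ and $\mu_{12}\in[0,1]$ are the purities of a density matrix if and only if they satisfy \eqref{main} and $\mu_{12}\ge L_d(\mu_1,\mu_2)$.
\end{theorem}

\section{The reduction to weighted arrays}

Fix an integer $K\ge2d+1$. An \emph{array} is a $K\times K$ probability distribution $p_{ij}$ together with weights $0\le w_{ij}\le1$ such that $\sum w_{ij}\le d$. We call $p_{ij}$ the mass of a cell. With $a_i$ and $c_j$ the row and column sums of $p$, put
\[
A=\sum_ia_i^2,\qquad C=\sum_jc_j^2,\qquad Q=\sum_{i,j}\frac{p_{ij}^2}{w_{ij}},
\]
where $0/0=0$ and $p^2/0=\infty$ for $p>0$. The function $Q$ is convex and lower semicontinuous, and $Q\ge1/d$. This expression is familiar from the variational formula for the $k$-support norm \cite{MPS}. For equal masses, maximizing $A$ and $C$ is close to the problem on squared degrees of graphs studied in \cite{AK}.

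Let $\Psi(\xi,\zeta)$ be the minimum of $Q$ over the arrays with $A\ge\xi$, $C\ge\zeta$. A tableau becomes an array if its marked cells share the weight $1$ in proportion to their masses and its other cells have weight $1$. Hence $\Psi\le\Phi_d$. We shall prove that $\Psi=\Phi_d$ for every such $K$.

\begin{lemma}\label{l1}
If $\rho$ has rank at most $d$ and $K\ge n,m$, then $\mu_{12}\ge\Psi(\mu_1,\mu_2)$.
\end{lemma}

\begin{proof}
Let $\Pi$ project onto the support of $\rho$. In the product of eigenbases of $\rho_1$ and $\rho_2$, put $p_{ij}=\langle ij|\rho|ij\rangle$ and $w_{ij}=\langle ij|\Pi|ij\rangle$. This is an array with $A=\mu_1$ and $C=\mu_2$. Since $\rho=\rho\Pi$, the Cauchy--Schwarz inequality gives $p_{ij}^2\le w_{ij}\langle ij|\rho^2|ij\rangle$. Hence $Q\le\mu_{12}$.
\end{proof}

The function $\Psi$ is nondecreasing in each variable, and it is lower semicontinuous by compactness. It is also upper semicontinuous. Indeed, mix an optimal array with a small amount of the point mass at the crossing of its heaviest row and column. This strictly increases each of $A,C$ that is not already $1$, at an arbitrarily small cost in $Q$.

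A function of several variables that is nondecreasing in each of them is differentiable almost everywhere \cite{CC}. Call $(\xi,\zeta)\in(0,1)^2$ \emph{regular} if $\Psi$ is differentiable there, $\Psi(\xi,\zeta)>1/d$, and $1/\xi,1/\zeta$ are not integers. Until the end of Section 4 we fix a regular point and denote the gradient there by $(s,t)$. Among the optimal arrays we choose one that maximizes $\max a_i+\max c_j$, and we order it so that $a_0\ge a_1\ge\cdots$ and $c_0\ge c_1\ge\cdots$.

By the definition of $\Psi$, any change of this array satisfies
\begin{equation}\label{var}
\Delta Q\ge s\,\Delta A+t\,\Delta C+o(|\Delta A|+|\Delta C|).
\end{equation}
Apply \eqref{var} along segments towards other arrays. By convexity, our array minimizes $Q-2\sum(sa_i+tc_j)p_{ij}$, with the coefficients $sa_i+tc_j$ held fixed. This convex problem satisfies Slater's condition. Let $2\nu$ and $\theta^2$, $\theta\ge0$, be the Lagrange multipliers of $\sum p_{ij}=1$ and $\sum w_{ij}\le d$, and define the \emph{density} of a cell by
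\[
\beta_{ij}=sa_i+tc_j-\nu .
\]
Each pair $(p_{ij},w_{ij})$ minimizes $p^2/w-2\beta_{ij}p+\theta^2w$. We may give weight $0$ to the cells without mass. Then
\begin{equation}\label{kkt}
p_{ij}=w_{ij}\beta_{ij},\qquad w_{ij}=1\ \text{ if }\beta_{ij}>\theta,\qquad w_{ij}=0\ \text{ if }\beta_{ij}<\theta,
\end{equation}
and $\sum w_{ij}=d$ if $\theta>0$. A cell is \emph{occupied} if $w_{ij}>0$, \emph{full} if $w_{ij}=1$, and \emph{fractional} if $0<w_{ij}<1$.

Let $m_i$ and $n_j$ be the total weights of row $i$ and column $j$. We write
\begin{gather*}
z=\beta_{00},\quad x=\beta_{01},\quad y=\beta_{10},\quad \delta=m_0-m_1,\quad\eta=n_0-n_1,\\
P=a_0-a_1,\quad R=c_0-c_1,\quad f=sP,\quad g=tR .
\end{gather*}
Thus $\beta_{0j}=\beta_{1j}+f$ and $\beta_{i0}=\beta_{i1}+g$. From \eqref{kkt} we obtain
\begin{equation}\label{id}
(1-sm_1)(a_i-a_1)=\sum_j(w_{ij}-w_{1j})\beta_{ij},
\end{equation}
and the analogous identity for columns.

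\begin{lemma}\label{l2}
The following statements hold, and so do their transposes.
\begin{enumerate}
\item[(i)] $s>0$ and $A=\xi$.
\item[(ii)] If $(i',j)$ is occupied, $i\ne i'$ and $a_i\ge a_{i'}$, then $(i,j)$ is full. There are at most two fractional cells.
\item[(iii)] $sm_1\le1$ and $sa_0\le z$.
\item[(iv)] $\theta\ge y-sa_1$, $\ \theta>0$ and $P\ge\delta y$.
\item[(v)] If columns $1$ and $2$ have the same weights, then $c_1=c_2$.
\end{enumerate}
\end{lemma}

In particular, the occupied cells form a Young diagram of total weight $d$. Either all of them are full, or exactly two corners are fractional and their weights add up to $1$.

\begin{proof}
(i) If $s=0$, all $K>d$ cells of column $0$ have the maximal density $z$. They cannot all be full, so every occupied cell has density $\theta>0$. Then $Q=1/d$, which is excluded. So $s,t>0$, and $\Psi$ becomes strictly larger when $\xi$ or $\zeta$ is increased. Hence every optimal array has $A=\xi$ and $C=\zeta$.

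(ii) If $(i,j)$ were not full, both cells would have density $\theta$. Moving some weight, with its mass, from $(i',j)$ to $(i,j)$ would preserve $Q$ and $C$ and increase $A$. This is impossible by the proof of (i).

Three fractional cells would therefore lie in distinct rows and columns. There would be a nonzero transfer among them with $\sum a_i\Delta a_i=0$. Their densities are equal, so also $\sum c_j\Delta c_j=0$. This transfer would preserve $Q$ and increase both $A$ and $C$.

(iii) For $i=0$ the right side of \eqref{id} is at least $\delta\theta\ge0$. This gives $sm_1\le1$ if $P>0$. If $P=0$, rows $0$ and $1$ consist of full cells in the same $m_1$ columns. Add a small $h$ to each of these masses in row $0$ and subtract it in row $1$. Then $\Delta Q=2m_1h^2$, $\Delta A=2m_1^2h^2$ and $\Delta C=0$, so \eqref{var} gives $sm_1\le1$. Since $a_1\le m_1y$, we also have $sa_0=f+sa_1\le f+y=z$.

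(iv) At most $d+1$ cells are occupied, so some row is empty. Its first cell has density $y-sa_1$. Hence
\[
\theta\ge y-sa_1\ge y(1-sm_1)\ge0 .
\]
Here $y>0$, because $A<1$. Suppose $\theta=0$. Then all occupied cells are full, $sm_1=1$ and $a_1=m_1y$. By \eqref{id}, rows $0$ and $1$ occupy the same columns. The equality $a_1=m_1y$ says that these columns have equal sums. Thus $\zeta=1/m_1$, which is excluded. Finally, if $\delta>0$, then $(1-sm_1)P\ge\delta\theta>0$. So $1-sm_1>0$, and the displayed bound gives $P\ge\delta y$.

(v) Suppose $c_1>c_2$. The column version of \eqref{id} gives $tn_1=1$, and then shows that column $0$ has the same weights too. In these three columns $\beta_{ij}=\phi_i+c_j/n_1$, where $\sum_iw_{i1}\phi_i=0$. In this formula replace $(c_0,c_1,c_2)$ by the triple $(c',c'',c'')$, $c'>c''$, with the same sum and the same sum of squares. Then $c''\ge c_2$, so the masses stay nonnegative. The row sums, $C$ and $Q$ are unchanged, but $c'>c_0$. This contradicts the choice of the array.
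\end{proof}

\section{The shape of the optimal array}

\begin{lemma}\label{l3}
If $d\ne4,5$, or if $\xi,\zeta\ge17/25$, then the cell $(1,1)$ is empty.
\end{lemma}

\begin{proof}
Suppose that $(1,1)$ is occupied, so that $d\ge4$. Call the cells with $i,j\ge1$ \emph{inner}. We shall move all their mass to row $0$ and column $0$ so that $\Delta Q=0$ and $\Delta A,\Delta C\ge0$. This increases $a_0+c_0$ and gives a contradiction.

The relations we use are homogeneous in the masses and densities, so we rescale them to have $\beta_{11}=1$. Then $x=1+f$, $y=1+g$ and $z=1+f+g$. A bar will denote the complement to $1$, as in $\bar\theta=1-\theta$.

Let $I$ be the inner mass and let $\langle\cdot\rangle$ be the average over inner cells with probabilities $p_{ij}/I$. Put
\[
b=\langle\beta_{ij}\rangle\le1,\qquad P'=\langle a_0-a_i\rangle\ge P,\qquad R'=\langle c_0-c_j\rangle\ge R .
\]
The inner cells contribute $Ib$ to $Q$. By the Cauchy--Schwarz inequality their total weight is at least $I/b$.

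Empty the inner cells and write $I=U+V$ with $U,V\ge0$. Place the mass $U$ in row $0$, using empty columns, and the mass $V$ in column $0$, using empty rows. Fill the new cells one after another, with mass $b$ per unit weight. This preserves $Q$ and does not increase the total weight. Let $E(U)$ and $E(V)$ be the sums of the squared new masses, so that $E(V)\ge\min(V,b)^2$, and likewise for $U$.

The old rows $i\ge1$ contribute $I\langle a_i+\beta_{i0}\rangle=I(a_0-P'+b+tR')$ less to $A$ than before. Therefore
\begin{equation}\label{move}
\begin{aligned}
\Delta A&=a_0(U-V)+U^2+E(V)+I(P'-tR'-b),\\
\Delta C&=c_0(V-U)+V^2+E(U)+I(R'-sP'-b).
\end{aligned}
\end{equation}
Define
\[
\varepsilon=(2b-I)_+,\qquad \alpha=P'-tR'-\varepsilon/2,\qquad\gamma=R'-sP'-\varepsilon/2,
\]
and $b_0=\min(b,I/2)=b-\varepsilon/2$. Let $U\ge V$. Then $U^2+E(V)\ge Ib_0$: use $U^2+V^2\ge I^2/2$ if $V\le b$, and $U^2+b^2\ge2bU$ otherwise. Also $V^2+E(U)\ge V^2+b_0^2\ge Ib_0-b_0(U-V)$. Hence
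\[
\Delta A\ge a_0(U-V)+I\alpha,\qquad \Delta C\ge-(c_0+1)(U-V)+I\gamma .
\]
If $\alpha,\gamma\ge0$, we take $U=V$. If $\alpha<0$, we take $U-V=-I\alpha/a_0$, which is allowed because $-\alpha\le tc_0+1\le z+x\le a_0$. The case $\gamma<0$ is symmetric. It thus suffices to show that
\begin{equation}\label{crit}
S_1=a_0\gamma+(c_0+1)\alpha\ge0\ \text{ if }\alpha<0,\qquad
S_2=c_0\alpha+(a_0+1)\gamma\ge0\ \text{ if }\gamma<0 .
\end{equation}
Expanding the definitions gives
\begin{equation}\label{both}
\min(S_1,S_2)\ge P'[c_0-s(a_0+1)]+R'[a_0-t(c_0+1)]-\tfrac{\varepsilon}2(a_0+c_0+1).
\end{equation}
Both brackets are nonnegative by Lemma \ref{l2}(iii). This settles the case $\varepsilon=0$.

From now on $I<2b\le2$. If $(1,2)$ is full, then columns $1$ and $2$ have different weights, since otherwise Lemma \ref{l2}(v) would give $I\ge2$. The column version of \eqref{id} gives $\sum_{i\ge2}(w_{i1}-w_{i2})\beta_{i2}\ge0$. We conclude that
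\begin{equation}\label{full}
(1,2)\text{ is full}\ \Longrightarrow\ (2,1)\text{ is occupied and }\ \beta_{12}+\beta_{21}-1=\beta_{22}\ge0 .
\end{equation}
Up to transposition, three cases remain.

\medskip\noindent\emph{Case 1: $(1,2)$ and $(2,1)$ are occupied.}
Comparing rows $0$ and $1$ gives $P\ge3f$, and $m_1\ge3$ if $P=0$. Hence $s\le1/3$, and likewise $t\le1/3$. We have $c_0\ge2+f+2g$ and $s(a_0+1)\le f+(4+g)/3$. So the first bracket in \eqref{both} is at least $2/3$, and by symmetry so is the second. Since $a_1+c_1\le x+y+I+1$,
\[
a_0+c_0+1\le\tfrac43(P+R)+6 .
\]

We may assume that $\phi=\beta_{12}\ge\psi=\beta_{21}$. We claim that $\phi+\psi\ge1$. If one of the two cells is full, this is \eqref{full} or its transpose. If both are fractional, then $\phi=\psi=\theta$ and $\bar\theta=s(a_1-a_2)=t(c_1-c_2)$. The two differences add up to $4-2\theta$, so $6\bar\theta\le4-2\theta$ and $\theta\ge1/2$.

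Put $\omega=w_{12}+w_{21}-1\ge0$ and $J=I-1$. Either $w_{12}=1$ or $\phi=\psi$, so $J\ge\phi+\omega\psi\ge1/2$. Since $Ib\le1+\phi J$,
\[
0<I\varepsilon\le1-2\bar\phi J-J^2\le\bar\phi^2-2\omega\psi\le\bar\phi(\bar\phi-2\omega)\le\tfrac14(1-\omega).
\]
Thus $\varepsilon\le(1-\omega)/6$, while $P+R\ge\delta+\eta\ge1-\omega$. The subtracted term in \eqref{both} is therefore at most $(\frac19+\frac12)(P+R)\le\frac23(P+R)$. This proves \eqref{crit}.

\medskip\noindent\emph{Case 2: $(1,2)$ is occupied and $(2,1)$ is empty.}
By \eqref{full}, the cell $(1,2)$ is fractional. Let $e$ be its mass. The other fractional cell has mass $\kappa=\theta-e>0$, and $\bar e=\bar\theta+\kappa$. We have $I=1+e$, $Ib=1+e\theta$, $c_1-c_2=\bar\theta+\bar e$ and $t(c_1-c_2)=\bar\theta$. Substitution gives
\begin{gather*}
\alpha=P-g-\bar e/2,\qquad I\gamma=I(R-f)+2e\bar\theta-\bar e^2/2,\\
a_0=P+2+g+e,\qquad c_0=R+2+f .
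\end{gather*}
Moreover $P\ge3f+\kappa$, so $s\le1/3$. If $Y$ is the mass of column $0$ below row $1$, then
\begin{equation}\label{two}
(1-2t)R=Y,\qquad(1-2t)(\bar\theta+\bar e)=\kappa .
\end{equation}

\emph{(a) Let $Y=0$.} Then $R=g=0$, and the other fractional cell ends row $0$. Hence $P\ge3f+2\kappa$. Comparing the density of this cell with that of $(0,2)$ gives $f=t(f+2e)$, that is, $f\bar e=2e\bar\theta$. Therefore $I\gamma=-2ef-\bar e^2/2$.

We claim that $P\ge2\bar e$. If $e\ge1/4$, then $3f\ge2\bar\theta$, and the claim follows. If $e<1/4$, Lemma \ref{l2}(iv) gives $3s\ge3\bar\theta/(2+e)\ge\bar\theta/\bar e$. Then $2\kappa\le(1-3s)P\le\kappa P/\bar e$, as required.

Expand $IS_2$, drop the term $fP\bar e\ge0$, and use $f\le P/3$ and $\bar e\le P/2$:
\begin{align*}
IS_2&=(1+e)(2+f)(P-\bar e/2)-(P+3+e)(2ef+\bar e^2/2)\\
&\ge P\Big[\frac32(1+e)-\frac{1-e^2}6-\frac{\bar e^2}2-\frac{2e(3+e)}3-\frac{(3+e)\bar e}4\Big]
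=\frac P{12}(1+12e-9e^2)>0 .
\end{align*}
Since $\alpha>0$, this proves \eqref{crit}.

\emph{(b) Let $Y>0$.} Then $Y\ge\kappa$, and \eqref{two} gives $R\ge\bar\theta+\bar e$, $g\ge\bar\theta$ and $R\ge2g+\kappa$. By Lemma \ref{l2}(iv), $3\theta\ge1+2g-e\ge3\bar\theta$. So $\theta\ge1/2$.

Suppose $\gamma<0$ and put $h=f-R/2$. Then $-\gamma\le h$ and $\alpha\ge P-R\ge3h$. Also $c_0=2+h+3R/2$ and $a_0+1\le\alpha+R+4$. Hence
\[
S_2\ge(2+3R/2)\alpha-(R+4)h\ge0 .
\]

Suppose $\alpha<0$. Since $\bar\theta\le1/2$ and $\kappa\ge1/2-e$,
\[
4e\bar\theta-\bar e^2+2\kappa I=\bar\theta(5e-1)+\kappa(1+3e)\ge0 .
\]
Thus $\gamma\ge R-\kappa-f$. Put $G=g+\bar\theta/2$ and $B=3+g-\bar\theta$. Then $|\alpha|\le G-\kappa/2-3f$ and $a_0\ge B\ge G$. In particular $f\le g/2$, so $R-\kappa-f\ge0$. Using $R-\kappa\ge2g$ and $B\ge|\alpha|$, we find
\begin{align*}
S_1&\ge B(2g-f)-(2g+3+\kappa+f)|\alpha|\\
&\ge\tfrac32(2g\theta-\bar\theta)+\kappa\big(g+\tfrac32-G\big)+f(6g+9-B-G)\ge0 .
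\end{align*}

\medskip\noindent\emph{Case 3: $(1,1)$ is the only occupied inner cell.}
Let $w$ be its weight and put $U=\tau w$. Now \eqref{move} reads
\[
\Delta A=2w[\tau(P+\tau w)-\bar\tau y],\qquad\Delta C=2w[\bar\tau(R+\bar\tau w)-\tau x].
\]
If $P\ge y$ and $R\ge x$, we take $\tau=1/2$. This covers $\xi,\zeta\ge17/25$, because row $0$ and column $0$ then each carry at least $4/5$ of the mass.

It remains to treat $d\ge6$, where $m_0+n_0=d+1-w\ge6$. We may assume $m_0\ge n_0$. If $n_0\ge3$, then $\delta,\eta\ge1$, and $\tau=1/2$ works again. So let $n_0<3$, and put $P_*=P-\bar w$ and $R_*=R-\bar w$. We show that for some $\lambda\in[1,2]$
\begin{equation}\label{star}
P_*\ge\lambda y,\qquad P_*\ge2\lambda f,\qquad R_*\ge(2-\lambda)x,\qquad R_*\ge2g .
\end{equation}
We have $P_*=2f+X$, where $X$ is the mass of row $0$ beyond column $1$. Similarly $R_*\ge2g$. A full cell $(0,j)$ with $j\ge2$ satisfies $x-\beta_{0j}=tw/(1-t)\le1$, by Lemma \ref{l2}(iii). So its mass is at least $f$.

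If $m_0\ge4$, then $X\ge2f$ and $P\ge(3-w)y$, and \eqref{star} holds with $\lambda=2$. Otherwise $3<m_0<4$ and $2<n_0<3$. The fractional cells are then $(0,3)$ and $(2,0)$, so $w=1$ and $\delta+\eta=2$. Take $\lambda=\delta$. The first and third inequalities follow from Lemma \ref{l2}(iv). From $\beta_{02}-\theta=t(\beta_{02}-(\lambda-1)\theta)$ and $t\le1/2$ we get $\theta\ge f/(3-\lambda)$. Hence $X\ge2f/(3-\lambda)\ge2(\lambda-1)f$, which gives the second.

Choose $\tau\in(0,1/2]$ with $\tau(P_*+\tau)=\bar\tau y$. Then $\Delta A\ge0$ and $\tau\ge2/(2P_*+3)$. To have $\Delta C\ge0$ it is enough that $(P_*+\tau)(R_*+\bar\tau)\ge xy$. Averaging the last two inequalities in \eqref{star} gives $R_*+\bar\tau\ge(2-\lambda)x/2+y-\tau$. Also $(P_*+\tau)(y-\tau)=y(P_*-1+2\tau)$. In view of the first two inequalities in \eqref{star}, it suffices to check that
\[
P_*-1+\frac4{2P_*+3}\ge\frac{1+(\lambda-1)^2}2\Big(1+\frac{P_*}{2\lambda}\Big)\qquad\text{for }P_*\ge\lambda .
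\]
The left side has slope at least $17/25$ and the right side at most $1/2$. At $P_*=\lambda=1+r$ their difference is $(1+14r-7r^2-6r^3)/(8r+20)$, which is positive for $0\le r\le1$.
\end{proof}

\section{The set of attainable purities}

\begin{proof}[Proof of Theorem \ref{t1}]
Consider the chosen array at a regular point. Suppose first that $(1,1)$ is empty. If row $0$ has full cells $(0,j)$ with $j\ge1$, then $n_1=1$ and $\eta>0$, so $t<1$ by the column version of \eqref{id}. These cells satisfy $(1-t)p_{0j}=sa_0-\nu$, so their masses are equal. The same holds in column $0$. Two fractional cells with masses $u,v$ contribute $\theta^2=(u+v)^2$ to $Q$. The array is therefore a hook tableau, with $u=x$ and $v=0$ if no cell is fractional.

If $(1,1)$ is occupied, then $d=4$ or $5$ by Lemma \ref{l3}. Mark the two fractional corners. If there are none, append a cell of mass zero to row $0$ and mark it together with $(1,1)$. The diagram has $d+1$ cells and is neither a hook nor a rectangle, so it is one of those admitted in \eqref{Phi}.

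Thus $\Phi_d=\Psi$ at regular points. Since $\Phi_d$ is lower semicontinuous and $\Psi$ is continuous, equality extends to the closure of $\{\Psi>1/d\}$. From any other point, move towards $(1,1)$ up to the last point where $\Psi=1/d$. That point lies in the closure, so monotonicity gives $\Phi_d\le1/d$ at the starting point. Hence $\Phi_d=\Psi$ everywhere, and Lemma \ref{l1} gives \eqref{rank}.

Now purify $\rho$ by a third system. The state of systems $1$ and $3$ has rank at most $m$ and purity $\mu_2$, and its reductions have purities $\mu_1$ and $\mu_{12}$. Applying \eqref{rank} gives the first inequality in \eqref{main}. The second follows by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Necessity follows from Theorem \ref{t1} and \cite{M20}. For sufficiency we use that the triples of decreasingly ordered one-party spectra of pure states in $(\mathbb C^d)^{\otimes3}$ form a convex polytope \cite{Kl}.

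(a) Order the target as $(\xi,\omega,\zeta)$ with $\omega\le\min(\xi,\zeta)$. We shall need only the condition $\omega\ge\Phi_d(\xi,\zeta)$. For $\sigma\in[0,1]$ let
\[
v_\sigma=\sigma(1,0,\dots,0)+(1-\sigma)(1/d,\dots,1/d).
\]
For $\sigma\le\sigma'$ the Schur--Horn theorem gives a Hermitian matrix $M$ with diagonal $v_\sigma$ and spectrum $v_{\sigma'}$. Purify the state $\sum M_{ij}|ii\rangle\langle jj|$. Together with symmetry, this shows that $T(\sigma,\sigma')=(v_\sigma,v_{\min(\sigma,\sigma')},v_{\sigma'})$ lies in the polytope for all $\sigma,\sigma'$. This settles the case $\omega=\min(\xi,\zeta)$. In the remaining case we may assume $\omega>\Phi_d(\xi,\zeta)$, since the attainable set is closed.

Let $T_0$ be the spectra of the state \eqref{state} for an optimal tableau. For $(\lambda,\sigma,\sigma')\in[0,1]^3$, let $X,Y,Z$ be the purities of $(1-\lambda)T_0+\lambda T(\sigma,\sigma')$ minus $\xi,\omega,\zeta$, respectively. Mixing a decreasing vector with $v_1$ does not lower its purity, and mixing it with $v_0$ does not raise it. Hence:
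\begin{itemize}
\item $X\ge0$ if $\lambda=0$ or $\sigma=1$, and $Z\ge0$ if $\lambda=0$ or $\sigma'=1$;
\item $Y<0$ if $\lambda\sigma\sigma'=0$, and $Y\ge\min(X,Z)$ if $\lambda=1$.
\end{itemize}
Consider the three continuous functions
\[
Y-\min(X,Z),\qquad\sigma X+(1-\sigma)Y,\qquad\sigma'Z+(1-\sigma')Y .
\]
They are nonpositive on the faces $\lambda=0$, $\sigma=0$, $\sigma'=0$, respectively, and nonnegative on the opposite faces. By the Poincar\'e--Miranda theorem they have a common zero. At this zero we may assume $Y=X$. Then $X=Y=0$, so $\sigma'\ne0$, and hence $Z=0$.

(b) If $\mu_{12}\ge\min(\mu_1,\mu_2)$, the proof of (a) provides a pure state, and we trace out one party. Otherwise consider two states whose reductions have purities $\mu_1,\mu_2$. The first has global purity $\min(\mu_1,\mu_2)$ and comes from $T(\sigma,\sigma')$. The second has global purity $L_d(\mu_1,\mu_2)$. Mixing each with the product of its own reductions keeps $\mu_1,\mu_2$ fixed and moves the global purity continuously to $\mu_1\mu_2$. So all intermediate values occur.
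\end{proof}

\section{The closed formulas and the $X$-state for the single qudit}

We first evaluate the minimum \eqref{Phi} for states of high purity. Let
\[
\chi_k(\mu)=\frac{k-\sqrt{k((k+1)\mu-1)}}{k+1}
\]
be the smaller root of $(1-\chi)^2+\chi^2/k=\mu$.

\begin{corollary}
For $d\ge3$ and $\xi,\zeta\ge17/25$,
\begin{equation}\label{closed}
\Phi_d(\xi,\zeta)=\xi+\zeta-1+2\min_{1\le k\le d-2}\chi_{d-1-k}(\xi)\,\chi_k(\zeta).
\end{equation}
\end{corollary}

\begin{proof}
Every feasible array has $Q\ge\sum p_{ij}^2\ge A+C-1>1/3$. By continuity it is therefore enough to consider regular points. By Lemma \ref{l3} the optimum is a hook tableau with $A=\xi$ and $C=\zeta$. Put $U=kx+u\le1/5$ and $V=ly+v\le1/5$. Then \eqref{hook} gives
\[
Q=\xi+\zeta-1+2(UV+uv).
\]
Suppose that two cells are fractional. If $l\ge1$, then $0<v\le y$. The equation $A=\xi$ defines $V(v)$ locally, with
\[
V'=-\frac{y-v}{1-V-y}\in\Big[-\frac13,0\Big],\qquad
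0<VV''=V\,\frac{1+V'^2+(1-V')^2/l}{1-V-y}\le\frac{26}{27}.
\]
The same holds for $U(u)$ if $k\ge1$. For $k,l\ge1$ the Hessian of $UV+uv$ has determinant $UU''VV''-(1+U'V')^2<0$. For $l=0$ the number $V=v$ is fixed, and $v(U+u)$ is strictly increasing in $u$. The case $k=0$ is symmetric. None of these is a minimum, so all cells are full. This gives one of the terms in \eqref{closed}, and each of these terms is attained by a hook tableau.
\end{proof}

For example, every state of two qutrits, or of a single qudit with spin $j=4$, with $\mu_1,\mu_{12}\ge17/25$ satisfies the sharp inequality
\[
\mu_1+\mu_{12}-1+\tfrac12\big(1-\sqrt{2\mu_1-1}\big)\big(1-\sqrt{2\mu_{12}-1}\big)\le\mu_2 .
\]
For $n=m=d$, purifying the inequality of \cite{M20} gives the correction $2\chi_{d-1}(\mu_1)\chi_{d^2-1}(\mu_{12})$ in place of the last term of \eqref{closed}. In \eqref{aud} both indices are infinite. Since $\chi_k(\mu)$ is strictly decreasing in $k$ for $\mu<1$, \eqref{closed} is strictly stronger than both whenever $\xi,\zeta<1$.

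The opposite regime is that of a maximally mixed reduction. With $\{\cdot\}$ the fractional part, define the strictly increasing function
\[
F(r)=\frac{r^2+\lfloor d-r\rfloor+\{d-r\}^2}{d^2},\qquad1\le r\le d .
\]

\begin{corollary}
Let $n=m=d\ne4,5$, $\mu_2=1/d$ and $\mu_1=F(r)$. Then the largest possible value of $\mu_{12}$ is $F(d+1-r)$.
\end{corollary}

\begin{proof}
In \eqref{hook}, $Q=1/d$ means that the $d$ numbers whose squares form $Q$ all equal $1/d$. Then $A=F(r')$ and $C=F(d+1-r')$ with $r'=d(z+kx+u)$, and every $r'\in[1,d]$ occurs. Now apply \eqref{main} and \eqref{state}.
\end{proof}

For two qutrits with $\mu_1=13/18$ and $\mu_2=1/3$ the maximum is $7/18$. The inequalities of \cite{Aud,M20,M24} all still allow $\mu_{12}=1/2$.

The same computation shows that hooks do not suffice for $d=4,5$. For $d=4$, equal masses on a $2\times2$ square give $A=C=1/2$ and $Q=1/4$, whereas $F(5/2)=15/32$. For $d=5$, equal masses on rows of lengths $(3,2)$ give $A=13/25=F(2+\sqrt2)$, $C=9/25$ and $Q=1/5$, whereas $F(4-\sqrt2)=(23-10\sqrt2)/25<9/25$.

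We finally turn to the quantity introduced in \cite{MM},
\[
\widetilde\mu=\Big(\Tr\sqrt{\Tr_2\rho^2}\Big)^2+\Big(\Tr\sqrt{\Tr_1\rho^2}\Big)^2-1 .
\]
Consider the following $X$-state of two qubits, or of a qudit with spin $j=3/2$:
\[
\rho_c=\frac1{10}\begin{pmatrix}4&0&0&0\\0&3&c&0\\0&c&3&0\\0&0&0&0\end{pmatrix},\qquad0<c\le3 .
\]
Its partial transpose has a principal minor $-c^2/100$, so it is entangled. We have
\[
\mu_{12}=\frac{17+c^2}{50},\qquad\widetilde\mu=\frac{\big(\sqrt{25+c^2}+\sqrt{9+c^2}\big)^2}{50}-1 .
\]
As $c\to0$, these tend to $17/50$ and $7/25$, respectively. Hence $\widetilde\mu<\mu_{12}$ for small $c$, and the suggestion of \cite{MM} is false. Padding with zeros gives a counterexample for all $n,m\ge2$. For two qubits the following statement holds instead.

\begin{proposition}
Every entangled state with $n=m=2$ has $\widetilde\mu>7/25$. The constant is optimal.
\end{proposition}

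\begin{proof}
Let $H$ be obtained by transposing each block of $\rho$. Then $\Tr_2H^2=\Tr_2\rho^2$ and $\Tr_1H^2=(\Tr_1\rho^2)^T$. Both matrices are invertible, since $\rho$ is entangled. Let $\sigma_1,\sigma_2$ be their square roots, normalized to unit trace, and put $W=\sigma_1^{-1}\otimes1+1\otimes\sigma_2^{-1}$. Then $\widetilde\mu+1=\Tr H^2W$.

By the Peres--Horodecki criterion \cite{HHH}, $H$ has a negative eigenvalue. So the projector $\Pi$ onto its positive part has rank at most $3$, and
\[
1<(\Tr H\Pi)^2\le\Tr(H^2W)\,\Tr(\Pi W^{-1}).
\]
Let $p,q$ be the largest eigenvalues of $\sigma_1,\sigma_2$, and let $h(p,q)=pq/(p+q)$. The three largest eigenvalues of $W^{-1}$ add up to $h(p,q)+h(p,1-q)+h(1-p,q)$. This function is concave and symmetric, so its maximum is attained at $p=q$. There it equals $p/2+2p(1-p)\le25/32$. Hence $\widetilde\mu+1>32/25$. The states $\rho_c$ show that the constant is optimal.
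\end{proof}

\section{Summary}

We have obtained the optimal purity inequality \eqref{rank} for states of bounded rank and, from it, the bounds \eqref{main} for all states. Together with the lower bound of \cite{M20}, they describe exactly the purities of two $d$-level systems, or of a single qudit with $d^2$ levels. This solves the problem left open in \cite{M24,GV}. The purities of pure three-qudit states are determined as well. For $n\ne m$ the inequalities remain valid, but we do not claim that they are complete. Finally, entanglement does not force $\widetilde\mu>\mu_{12}$, although for two qubits it does force $\widetilde\mu>7/25$.

\end{document}
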